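\documentclass[12pt]{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\bull{\vrule height .9ex width .8ex depth -.1ex}
\newenvironment{proof}{\par\noindent {\bf Proof.~}}
              {\unskip\nobreak\hfill\hskip 2em \bull\par\medbreak}
\newenvironment{proofof}[1]{\smallbreak\noindent{\bf Proof of~#1.~}}
              {\unskip\nobreak\hfill\hskip 2em \bull\par\medbreak}
\def\eps{\varepsilon}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bF{\mathbb{F}}
\def\cH{{\cal H}}
\def\hol{\mathop{\mathrm{hol}}\nolimits}
\title{Translation surfaces without short periodic geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}\label{intro}

A {\em translation surface\/} is a closed connected surface glued from
plane polygons by translations of their sides.  Equivalently, it is a
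compact Riemann surface with a nonzero Abelian differential.  Its metric is
flat away from the zeros of the differential, which are called {\em
singular points}.  A zero of order $k$ has cone angle $2\pi(k+1)$, and
$k+1$ is its {\em multiplicity}.  The surfaces whose zeros have orders
$k_1,\dots,k_n$ form the {\em stratum\/} $\cH(k_1,\dots,k_n)$.  Here
$k_1+\dots+k_n=2g-2$, where $g$ is the genus.  The stratum $\cH(1,\dots,1)$
is called {\em principal}.

A {\em periodic geodesic\/} is a closed straight trajectory that avoids the
singular points and is traversed once.  Parallel periodic geodesics sweep
out {\em periodic cylinders}.  Given a translation surface $M$ of area
$S(M)$, let $\ell(M)$ be the length of its shortest periodic geodesic, and
put
$$
\alpha(M)=\ell(M)/\sqrt{S(M)}.
$$
Let $N_2(M,T)$ be the total area of the periodic cylinders whose geodesics
have length at most $T$.

Masur proved that periodic geodesics always exist and that the number of
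cylinders grows quadratically \cite{Masur86,Masur88,Masur90}.  Vorobets
\cite{Vo}, using a method close to that of Smillie \cite{Sm}, made these
results effective.

\begin{theorem}[Masur, Vorobets]\label{known}
Let $M$ be a translation surface of genus $g\ge2$, and let $m\le4g-4$ be
the sum of the multiplicities of its singular points.

(a) $\alpha(M)\le(8m)^{2^{3m-1}}$.

(b) The ratio $N_2(M,T)/T^2$ stays between two positive constants,
depending on $M$, for all large $T$.
\end{theorem}

The bound in (a) is doubly exponential in the genus, and applications
inherit this growth (see, e.g., \cite{TW}).  One may ask whether any
dependence on the genus is needed.  Two facts suggest that it is not.
First, if closed geodesics may bend at singular points, then large genus
only helps.  By Gromov's inequality \cite{Gr} there is one of length
$O(\sqrt{S/g}\,\log g)$, and Dozier \cite{Do} has shown that this order is
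attained.  Second, for almost every $M$ in the principal stratum the ratio
$N_2(M,T)/T^2$ has a limit depending only on $g$ \cite{Vo}, and this limit
tends to $\pi/2$ as $g\to\infty$ \cite{CMZ}.

In this paper we show that Masur's theorem has no version uniform in the
genus.  Moreover, uniformity fails on open sets of surfaces.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that, for every $g\ge2$, the
principal stratum of genus $g$ contains a nonempty open set of surfaces $M$
on which every periodic geodesic is longer than $c\sqrt{g\,S(M)}$.
\end{theorem}

Thus the surfaces in question form a set of positive Masur--Veech measure,
and the estimate cannot be made uniform by discarding covers or other
special surfaces.  Theorem \ref{main1} is derived from a statement about
general strata.

\begin{theorem}\label{main2}
There are absolute constants $c>0$ and $r_0$ with the following property.
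Let $k_1\ge\dots\ge k_n$ be positive integers with even sum, and let
$r_0\le r\le n$.  Then $\cH(k_1,\dots,k_n)$ contains a nonempty open set on
which $\alpha>c\sqrt{rk_r}$.
\end{theorem}

By the limit shape theorem \cite{Ve}, the proportion of partitions of $N$
with at least $\sqrt N/10$ parts of size at least $\sqrt N$ tends to $1$.
Hence a bound of order $\sqrt g$ holds on an open set in all strata of genus
$g$ except for a proportion that tends to zero.

The constants in these theorems are poor.  For individual surfaces there is
a simple construction with good constants.

\begin{theorem}\label{main3}
(a) For every odd $n\ge3$ there is a translation surface of genus
$(3n-1)/2$ with three singular points and with $\alpha^2=2n/\sqrt3$.

(b) For every $g\ge4$ there is a translation surface of genus $g$ with
$\alpha^2\ge(g-3)/(3\sqrt3)$.
\end{theorem}

Up to a linear change of coordinates, the surfaces in (a) are square-tiled
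cyclic covers.  The cylinders of such covers were determined in
\cite{FMZ,EKZ}, and (a) can be read off from that work, although we have
not seen the consequence for Theorem \ref{known} drawn.

The construction behind Theorems \ref{main1} and \ref{main2} applies to
every surface of genus at least two.

\begin{theorem}\label{main4}
Every translation surface $X$ of genus at least $2$ has a finite unramified
cover $M_0$ with unramified cyclic covers $M_s\to M_0$ of degree $3^s$,
$s\ge1$, such that every periodic geodesic of $M_0$ has connected preimage
in $M_s$.  Consequently,
$$
\alpha(M_s)=3^{s/2}\alpha(M_0),\qquad N_2(M_s,T)=3^sN_2(M_0,3^{-s}T).
$$
The covering maps depend only on the topology of $X$.
\end{theorem}

It follows that the lower quadratic estimate is not uniform either.

\begin{theorem}\label{main5}
There is an absolute constant $C$ such that, for every $g\ge2$, some surface
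$M$ in the principal stratum of genus $g$ satisfies $N_2(M,T)\le CT^2/g$
for all $T>0$.
\end{theorem}

For covers, the order $\sqrt g$ is the exact answer.

\begin{proposition}\label{upper}
Let $M$ be a translation surface of genus $g\ge2$ that is a branched cover
of a translation surface $X$ of genus $q$.

(a) If $q\ge2$, then $\alpha(M)^2\le\alpha(X)^2(g-1)/(q-1)$.

(b) If $q=1$ and the cover is normal, then $\alpha(M)^2\le8(g-1)/\sqrt3$.
\end{proposition}

We do not improve the upper bound in Theorem \ref{known}(a) for general
surfaces.  The supremum of $\alpha$ in genus $g$ is therefore only shown to
lie between $c\sqrt g$ and a double exponential, and we cannot decide
whether it is polynomial.  Theorem \ref{main2} also says nothing about
strata with fewer than $r_0$ zeros.

The proofs have two parts.  The first is a cohomology class on a finite
cover that is nonzero modulo $3$ on every lift of a nonseparating simple
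closed curve.  The idea of obtaining such objects from $p$-th powers in
finite $p$-groups is due to Malestein and Putman \cite{MP}, who treated free
groups.  Klukowski \cite{Kl} recast it in terms of the Magnus embedding and
extended it to closed surfaces.  Our Proposition \ref{group} is a variant of
their results, and we give a direct proof of the form we need.  The second
part is geometric.  The absence of short periodic geodesics is not an open
condition, because a cylinder of zero width can open up under perturbation.
We show that covers of generic surfaces have no such degenerate cylinders,
and that short ones do not appear when small convex polygons are cut out.
Related surgeries are used in \cite{KZ,EMZ}.  The general scheme of passing
to covers and then adding handles is also used by Dozier \cite{Do} for the
systole.

Section \ref{prel} fixes the terminology.  The covers are constructed in
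Section \ref{covers}, where Theorems \ref{main4} and \ref{main5} and
Proposition \ref{upper} are proved.  Section \ref{chains} deals with
perturbations and surgeries.  Theorems \ref{main1} and \ref{main2} are
proved in Section \ref{strata}, and Theorem \ref{main3} in Section
\ref{torus}.

\section{Preliminaries}\label{prel}

Let $M$ be a translation surface and $Z$ its set of singular points.
Integrating the differential along a path $\gamma$ gives a vector
$\hol(\gamma)\in\bR^2$, the {\em holonomy\/} of $\gamma$.  This defines a
homomorphism $H_1(M,Z;\bZ)\to\bR^2$.  A {\em saddle connection\/} is a
straight segment with both ends in $Z$ and no other point in $Z$.  We call
it a {\em loop\/} if its ends coincide.

Two segments with the same direction cannot cross.  Hence periodic
geodesics and loops are simple closed curves.  They have nonzero holonomy,
so they are nonseparating.  Their classes in $H_1(M;\bZ)$ are therefore
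primitive, and remain nonzero modulo every prime.

A sequence $M_j$ converges to $M$ in a stratum if there are piecewise affine
homeomorphisms $M_j\to M$ that match the singular points and whose linear
parts tend uniformly to the identity.  The holonomies of a basis of
$H_1(M,Z;\bZ)$ are local coordinates on the stratum (see \cite[\S6]{Vo}).
A finite branched cover of $M$ is always given the pulled-back translation
structure.

A small disc $U$ centered at a point $P\in M$ is a disc in a Euclidean cone
whose angle is a positive multiple of $2\pi$.  We call it a {\em cone disc}.
The {\em angular distance\/} between two points of $U\setminus\{P\}$ is the
smaller of the two angles between the rays from $P$ to these points.  We
use three elementary facts.
\par$\bullet$ The ends of a straight segment in $U\setminus\{P\}$ are at
angular distance less than $\pi$.
\par$\bullet$ A ray arriving at $P$ in direction $v$ and a ray leaving $P$
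in direction $v$ are at an angular distance that is an odd multiple of
$\pi$.
\par$\bullet$ Two points of $U$ are joined by only one geodesic in $U$,
since $U$ is a CAT(0) space.

A {\em periodic chain\/} is a closed path of positive length that moves in a
fixed direction away from $Z$ and, at every passage through a singular
point, makes the angle $\pi$ on at least one side.  The side may change from
one passage to the next.  Periodic geodesics and their multiples are
periodic chains.  Declaring a nonsingular point to be singular (of order
zero) does not change the set of periodic chains.

Suppose that a periodic chain makes the angle $\pi$ on the same side at all
passages.  Then a small parallel shift to that side turns it into a closed
trajectory of the same length that avoids $Z$.  Hence its length is at
least $\ell(M)$.

\section{Covers that lengthen periodic geodesics}\label{covers}

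Let $F$ be a closed oriented surface of genus $q\ge2$, and let $p$ be a
prime.  The group $G=\pi_1(F)$ has generators $a_1,b_1,\dots,a_q,b_q$ and
the single relation $[a_1,b_1]\cdots[a_q,b_q]=1$.  Let $V=H_1(F;\bF_p)$.
Write $[h]\in V$ for the class of $h\in G$, and put $X_i=[a_i]$,
$Y_i=[b_i]$.

\begin{proposition}\label{group}
There exist a normal subgroup $H\subset G$ of finite index, a power $d>1$
of $p$, and a homomorphism $\varphi:H\to\bZ$ with the following property.
If $h\in G$ and $[h]\ne0$, then $h$ has order $d$ in $G/H$ and
$\varphi(h^d)$ is not divisible by $p$.
\end{proposition}

We write products in the tensor algebra of $V$ without the tensor sign.  Put
$$
\omega=\sum_{i=1}^q(X_iY_i-Y_iX_i),\qquad
W_d=\sum_{j=0}^{d-2}V^{\otimes j}\,\omega\,V^{\otimes(d-2-j)}
\subset V^{\otimes d}.
$$

\begin{lemma}\label{functional}
For every sufficiently large $d$ there is a linear functional $\Lambda$ on
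$V^{\otimes d}$ that vanishes on $W_d$ and satisfies $\Lambda(w^d)\ne0$ for
all nonzero $w\in V$.
\end{lemma}

\begin{proof}
The formula $x\cdot x'=(x\otimes x')(\omega)$ defines a symplectic form on
$V^*$.  Fix a nonzero $v\in V$.  Consider the graph whose vertices are the
functionals $x\in V^*$ with $x(v)=1$, two of them being adjacent when they
are orthogonal.  Every vertex is adjacent to itself.

We claim that this graph is connected.  Let $x,x'$ be vertices with
$x\cdot x'\ne0$, and let $E$ be the orthogonal complement of their span.
It is a symplectic space of dimension $2q-2\ge2$.  If some $u\in E$
satisfies $u(v)=1$, then $x,u,x'$ is a path.  Otherwise all elements of $E$
vanish on $v$.  Choose $u,u'\in E$ with $u\cdot u'=-x\cdot x'$.  Then
$x,\ x+u,\ x'+u',\ x'$ is a path.

Hence for every large $d$ there is a walk $x_1,\dots,x_d$ that visits all
vertices.  Put $\Lambda_v=x_1\otimes\dots\otimes x_d$.  This functional
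vanishes on $W_d$ because consecutive factors are orthogonal.  The value
$\Lambda_v(w^d)=x_1(w)\cdots x_d(w)$ is nonzero when $w$ is a nonzero
multiple of $v$.  If $w$ is not a multiple of $v$, then some vertex
vanishes on $w$, and the value is zero.  Choose one nonzero vector $v$ on
each line of $V$, and let $\Lambda$ be the sum of the corresponding
$\Lambda_v$.
\end{proof}

Fix a power $d\ge2$ of $p$ for which Lemma \ref{functional} holds.  Let $R$
be the quotient of the tensor algebra of $V$ by all terms of degree greater
than $d$.  The words of length at most $d$ in the letters $X_i,Y_i$ form a
basis of $R$.  The elements $1+X_i$ and $1+Y_i$ are invertible, and we put
$$
\varrho=[1+X_1,1+Y_1]\cdots[1+X_q,1+Y_q]-1,
$$
where the brackets are group commutators.  Then $\varrho-\omega$ consists
of terms of degree at least $3$.  Let $I$ be the two-sided ideal generated
by $\varrho$.  The next lemma is in the spirit of Labute \cite{La}; its
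proof is a simple case of the rewriting argument of Bergman \cite{Be}.

\begin{lemma}\label{normal}
$I\cap V^{\otimes d}\subset W_d$.
\end{lemma}

\begin{proof}
Order the finitely many basis words so that longer words come first.  Order
words of equal length lexicographically, with $X_1$ as the last letter of
the alphabet.  The element $\sigma=X_1Y_1-\varrho$ is a combination of words
of length at least $3$ and words of length $2$ that do not begin with
$X_1$.  So if $w=uX_1Y_1u'$ is a basis word, then $u\sigma u'$ is a
combination of words that precede $w$.

Define a linear map $\nu:R\to R$ by induction along this order.  If $w$ has
no subword $X_1Y_1$, put $\nu(w)=w$.  Otherwise write $w=uX_1Y_1u'$ using
the leftmost occurrence, and put $\nu(w)=\nu(u\sigma u')$.  We claim that
the same equality holds for every occurrence.  Two occurrences of $X_1Y_1$
cannot overlap.  So let $w=uX_1Y_1u''X_1Y_1u'$, where the first displayed
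occurrence is the leftmost one.  Applying the claim inductively to words
that precede $w$, we get
$$
\nu(w)=\nu(u\sigma u''X_1Y_1u')=\nu(u\sigma u''\sigma u')=
\nu(uX_1Y_1u''\sigma u').
$$
This proves the claim.  Thus $\nu(u\varrho u')=0$ for all words $u,u'$,
that is, $\nu$ vanishes on $I$.

If $w=uX_1Y_1u'$ has length $d$, then $w-u\sigma u'=u\omega u'\in W_d$.  By
induction, $z-\nu(z)\in W_d$ for every $z\in V^{\otimes d}$.  If in addition
$z\in I$, then $\nu(z)=0$ and $z\in W_d$.
\end{proof}

\begin{proofof}{Proposition \ref{group}}
The assignments $a_i\mapsto1+X_i$ and $b_i\mapsto1+Y_i$ define a
homomorphism $\mu$ from $G$ to the finite group of units of $R/I$.  Let $J$
be the image of $V^{\otimes d}$ in $R/I$.  By Lemma \ref{normal}, the
functional $\Lambda$ descends to $J$.  The set $1+J$ is a central subgroup
of the group of units, isomorphic to the additive group $J$.  Therefore
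$H=\mu^{-1}(1+J)$ is a normal subgroup of finite index, and
$\bar\varphi(h)=\Lambda(\mu(h)-1)$ is a homomorphism $H\to\bF_p$.  Since $H$
is the fundamental group of a closed oriented surface, its abelianization is
free.  Hence $\bar\varphi$ lifts to a homomorphism $\varphi:H\to\bZ$.

For any $h\in G$ we have $\mu(h)=1+u$, where $u$ equals $[h]$ up to terms of
degree at least $2$.  As $d$ is a power of the characteristic,
$$
\mu(h^d)=1+u^d=1+[h]^d.
$$
Thus $h^d\in H$ and $\bar\varphi(h^d)=\Lambda([h]^d)$, which is nonzero if
$[h]\ne0$.  In that case $h^{d/p}\notin H$, for otherwise
$\bar\varphi(h^d)=p\,\bar\varphi(h^{d/p})=0$.  So the order of $h$ in $G/H$
is exactly $d$.
\end{proofof}

Now let $X$ be a translation surface of genus at least $2$.  Apply
Proposition \ref{group} to $X$ with $p=3$, and let $M_0\to X$ be the
unramified cover corresponding to $H$.

\begin{proposition}\label{tower}
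For any integers $s>t\ge0$ there is a connected cyclic cover
$M_{s,t}\to M_0$ of degree $3^s$ with the following properties.

(i) The ramification index is $3^t$ at every point over a singular point of
$M_0$, and is $1$ elsewhere.

(ii) Every periodic geodesic of $M_0$ has connected preimage.

In particular, $\alpha(M_{s,t})^2=3^s\alpha(M_0)^2$.
\end{proposition}

\begin{proof}
Regard $\varphi$ as an element of $H^1(M_0;\bZ)$.  A periodic geodesic
$\gamma$ of $M_0$ covers a periodic geodesic of $X$.  So $\gamma$ is
represented in $H$ by the least positive power, lying in $H$, of some
$h\in G$ with $[h]\ne0$.  By Proposition \ref{group} this power is $h^d$,
and $\varphi(\gamma)$ is prime to $3$.

Let $Z$ be the singular set of $M_0$.  It has at least two points, because
the cover $M_0\to X$ is nontrivial.  Assign to the points of $Z$ integers
that are prime to $3$ and have sum zero.  There is a class
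$\psi\in H^1(M_0\setminus Z;\bZ)$ taking these values on small positively
oriented circles around the points.  Consider the class
$$
\varphi+3^{s-t}\psi \pmod{3^s}
$$
on $M_0\setminus Z$.  It is congruent to $\varphi$ modulo $3$.  Hence its
value on every periodic geodesic generates $\bZ/3^s\bZ$.  Its value on a
small circle around a point of $Z$ has order $3^t$.  Let $M_{s,t}$ be the
associated cover, with the punctures filled in.  It is connected and
satisfies (i) and (ii).

Every periodic geodesic of $M_{s,t}$ covers one of $M_0$, and by (ii) it
does so with degree $3^s$.  Thus both $\ell$ and the area are multiplied by
$3^s$.
\end{proof}

\begin{proofof}{Theorem \ref{main4}}
Take $M_s=M_{s,0}$.  This is the unramified cover defined by $\varphi$
modulo $3^s$, so it does not depend on the translation structure.  The
preimage of a periodic cylinder of $M_0$ is a single cylinder whose length
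and area are $3^s$ times as large.  Both formulas follow.
\end{proofof}

\begin{proofof}{Theorem \ref{main5}}
Fix $X\in\cH(1,1)$ and let $M_s$, $s\ge0$, be as in Theorem \ref{main4}.
All zeros of $M_s$ are simple, and its genus $g_s$ satisfies
$g_s-1=3^s(g_0-1)$.  By Theorem \ref{known}(b) there is a constant $C_0$
such that $N_2(M_0,T)\le C_0T^2$ for all $T>0$.  Hence
$N_2(M_s,T)\le3^{-s}C_0T^2$.

Suppose $g\ge2g_0-1$, and take the largest $s$ with $2g_s-1\le g$.  Then
$g<2g_{s+1}-1\le6g_03^s$.  Let $M$ be a connected double cover of $M_s$
branched over $2(g-2g_s+1)$ nonsingular points.  It has genus $g$ and only
simple zeros.  The number $N_2(M,T)$ is the integral over $x\in M$ of the
number of periodic geodesics through $x$ of length at most $T$.  These
geodesics have distinct directions, so they project to distinct periodic
geodesics of $M_s$, again of length at most $T$.  Therefore
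$$
N_2(M,T)\le2N_2(M_s,T)\le12g_0C_0T^2/g.
$$
For each of the finitely many remaining genera, take any surface in the
principal stratum and enlarge $C$, using Theorem \ref{known}(b).
\end{proofof}

\begin{proofof}{Proposition \ref{upper}}
Let $D$ be the degree of the cover.  After a parallel shift, a shortest
periodic geodesic of $X$ avoids the branch values.  The components of its
preimage have length at most $D\ell(X)$.  Since $S(M)=DS(X)$, we get
$\alpha(M)^2\le D\alpha(X)^2$.  In case (a) the Riemann--Hurwitz formula
gives $D\le(g-1)/(q-1)$.  In case (b) it gives $2g-2\ge D/2$, and
$\alpha(X)^2\le2/\sqrt3$ by Hermite's inequality for plane lattices.
\end{proofof}

\section{Periodic chains}\label{chains}

We first show that periodic chains account for all periodic geodesics that
can be created by a small perturbation.

\begin{lemma}\label{open}
Suppose $M$ has no periodic chain of length at most $L$.  Then no surface in
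some neighborhood of $M$ in its stratum has a periodic geodesic of length at
most $L$.
\end{lemma}

\begin{proof}
Assume that $M_j\to M$ and that $M_j$ has a periodic geodesic of length at
most $L$ and direction $v_j$.  We may assume that $v_j\to v$.  Transfer
these geodesics to $M$ by piecewise affine homeomorphisms whose linear parts
tend to the identity.  We obtain closed paths $\gamma_j$ that avoid the
singular points and whose velocities tend uniformly to $v$.  For large $j$
they have nonzero holonomy.  So they are not contractible, and their
lengths are bounded below.

A subsequence converges uniformly to a closed path $\gamma$ of positive
length at most $L$.  The holonomy of $\gamma$ over any short time interval
$[\tau,\tau']$ equals $(\tau'-\tau)v$.  Hence $\gamma$ meets singular points
at isolated times and moves in direction $v$ between them.

Suppose that $\gamma$ passes through a singular point $P$.  On a short time
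interval around this passage, $\gamma_j$ stays in a punctured cone disc
centered at $P$.  Develop this part of $\gamma_j$ into the plane, with $P$
at the origin.  The $v$-coordinate is strictly increasing along the
developed path, which avoids the origin.  So the path misses one of the two
rays from the origin perpendicular to $v$, and its argument changes by less
than $2\pi$.  In the limit, the incoming and outgoing rays of $\gamma$ are
at angular distance at most $2\pi$.  This distance is an odd multiple of
$\pi$, so it equals $\pi$.  Thus $\gamma$ is a periodic chain, a
contradiction.
\end{proof}

Call a translation surface $X$ with singular set $Z$ {\em generic\/} if any
two classes in $H_1(X,Z;\bZ)$ with parallel holonomy vectors are linearly
dependent over $\bQ$.  For a pair of independent classes, parallelism is a
nontrivial quadratic equation in the local coordinates on the stratum.  As
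there are countably many pairs, every stratum contains generic surfaces.

\begin{lemma}\label{generic}
Let $X$ be a generic translation surface of genus at least $2$, and let $M$
be a finite cover of $X$ branched only over singular points.  Then every
periodic chain of $M$ has length at least $\ell(M)$.
\end{lemma}

\begin{proof}
First consider a periodic chain of $X$ that meets a singular point.  It is a
cyclic sequence of saddle connections oriented in the same direction.  Their
classes in $H_1(X,Z;\bZ)$ are positive rational multiples of one another,
and the sum of their boundaries is zero.  Hence each boundary is zero, and
all the saddle connections are loops at one point $P$.  Their classes in
$H_1(X;\bZ)$ are primitive, so they are equal.

Suppose that two consecutive loops $e$ and $e'$ of the chain are distinct.
They meet only at $P$.  Since they are homologous, there is a locally
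constant integer function $\beta$ on $X\setminus(e\cup e')$ that increases
by $1$ when we cross $e$ from right to left, and decreases by $1$ when we
cross $e'$ from right to left.  Assume that the chain passes from $e$ to
$e'$ with the angle $\pi$ on its left; the other case is symmetric.  The
open sector forming this angle contains no ray from $P$ parallel to $e$, so
it is disjoint from $e\cup e'$.  Normalize $\beta$ to vanish on this
sector.  Then $\beta=0$ on the left sides of both loops, $\beta=-1$ on the
right side of $e$, and $\beta=1$ on the right side of $e'$.  Therefore $e'$
alone bounds the region $\{\beta>0\}$.  This is impossible, because
$\hol(e')\ne0$.

So the chain traverses a single loop one or more times.  The two angles of
this loop at $P$ add up to more than $2\pi$.  Hence exactly one of them
equals $\pi$, and the side is the same at every passage.

Now let $\gamma$ be a periodic chain of $M$.  A sector of angle $\pi$ in $M$
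projects to a sector of angle $\pi$ in $X$, on the same side of the
projected path.  So $\gamma$ projects to a periodic chain of $X$.  By the
above, $\gamma$ makes the angle $\pi$ on the same side at all its passages
through singular points, if there are any.  As noted in Section \ref{prel},
its length is then at least $\ell(M)$.
\end{proof}

The next lemma changes the stratum without creating short periodic chains.
A nonsingular point is regarded as a zero of order $0$.

\begin{lemma}\label{surgery}
Suppose $M$ has no periodic chain of length at most $L$.  Apply one of the
following operations to the list of orders of its zeros:
\par (1) increase by $2$ the order of a chosen point, singular or not;
\par (2) add two zeros of order $1$.

\noindent
Then the resulting stratum contains a surface of area less than $S(M)$ that
has no periodic chain of length at most $L$.
\end{lemma}

\begin{proof}
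Let $P$ be the chosen point in case (1), and any nonsingular point in case
(2).  Let $k$ be its order.  We treat $P$ as singular even if $k=0$.  Take
$\rho>0$ so small that the disc of radius $2\rho$ about $P$ is a cone disc,
and let $U$ be the disc of radius $\rho$.  Fix a closed sector $\Sigma$ of
$U$ with vertex $P$, of angle $\pi/2$ in case (1) and $2\pi/3$ in case (2).
For $\eps<\rho/2$, let $K_\eps\subset\Sigma$ be the polygon of diameter
$\eps$ with a vertex at $P$ that is a square in case (1) and a regular
hexagon in case (2).  Remove the interior of $K_\eps$ and glue its opposite
sides by translations.  Call the resulting surface $M_\eps$.  Its area is
less than $S(M)$.

The four vertices of the square become one point with cone angle
$2\pi k+4\cdot3\pi/2=2\pi(k+3)$.  The six vertices of the hexagon become two
points, each with cone angle $3\cdot4\pi/3=4\pi$.  So $M_\eps$ lies in the
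required stratum.  The image of $\partial K_\eps$ is a graph
$\Gamma\subset M_\eps$ whose edges are saddle connections.  It divides a
neighborhood of each of its vertices into sectors of angle greater than
$\pi$.

Suppose that for a sequence $\eps\to0$ the surface $M_\eps$ has a periodic
chain $\gamma_\eps$ of length at most $L$.  This chain meets $\Gamma$, for
otherwise it would be a periodic chain of $M$.

We first describe how $\gamma_\eps$ meets $\Gamma$.  Because the sectors are
wider than $\pi$, it never passes directly from an edge of $\Gamma$ to an
edge of $\Gamma$.  So each visit to $\Gamma$ consists of one point or one
edge.  Viewed in $M$, the chain arrives at a point $x\in\partial K_\eps$
and departs from a point $y\in\partial K_\eps$.  After departing, it follows
a straight segment outside $K_\eps$.  This segment cannot return to
$K_\eps$ inside $U$, since the only geodesic in $U$ between two points of
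$K_\eps$ lies in $K_\eps$.  So it reaches $\partial U$ at a point $y'$.
Likewise, the chain comes to $x$ along a straight segment from a point
$x'\in\partial U$.  The part of $\gamma_\eps$ from $x'$ to $y'$ is longer
than $\rho$.  Hence there are at most $L/\rho$ visits.

Next we claim that the angular distance between $x'$ and $y'$ is at most
$8\pi/3$.  If $x\ne P$, then the segment from $x'$ to $x$ misses $P$.  As
$x\in\Sigma$, the point $x'$ is within angular distance $\pi$ of $\Sigma$.
If $x=P$, consider the closed sector of angle $\pi$ in $M_\eps$ between the
incoming segment and the next segment of the chain.  If this sector contains
no initial part of an edge of $\Gamma$, then it is also a sector in $M$.  In
that case $y=P$, the points $x'$ and $y'$ are at angular distance $\pi$, and
the claim holds.  Otherwise, turning from the incoming segment through this
sector, we first meet $\Gamma$ along a side of $K_\eps$ at $P$.  So again
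$x'$ is within angular distance $\pi$ of $\Sigma$.  The same alternative
holds for $y'$.  Since the angle of $\Sigma$ is at most $2\pi/3$, the claim
follows.

Finally, replace each visit by the segment from $x$ to $y$ in $K_\eps$.
This gives closed paths in $M$, in which the inserted segments have total
length at most $\eps L/\rho$.  Along a subsequence, the directions of
$\gamma_\eps$ converge to some $v$, and these paths converge uniformly to a
closed path $\gamma$.  The length of $\gamma$ is between $\rho$ and $L$, and
it moves in direction $v$ away from the singular points.

Consider a passage of $\gamma$ through a singular point, and a small cone
disc about that point.  Along a further subsequence, the approximating paths
cross this disc in one of three ways.  They may follow a straight segment
that misses the center.  They may pass through the center with the angle
$\pi$ on one side.  Or the center is $P$, the disc can be taken to be $U$,
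and the crossing contains one visit to $\Gamma$.  In each case the points of
entry and exit are at angular distance at most $8\pi/3$.  So the incoming
and outgoing rays of $\gamma$ are at angular distance less than $3\pi$.
This distance is an odd multiple of $\pi$, and hence equals $\pi$.  Thus
$\gamma$ is a periodic chain of $M$ of length at most $L$, a contradiction.
\end{proof}

\section{Open sets without short periodic geodesics}\label{strata}

\begin{proofof}{Theorem \ref{main2}}
Fix generic surfaces $X^{(2)}\in\cH(1,1)$ and $X^{(3)}\in\cH(2)$.  For
$a=2,3$, all singular points of $X^{(a)}$ have multiplicity $a$.  Let
$M^{(a)}_0$ and $M^{(a)}_{s,t}$ be the covers of $X^{(a)}$ from Proposition
\ref{tower}.  Let $n_a$ be the number of singular points of $M^{(a)}_0$, and
let $\alpha_a=\alpha(M^{(a)}_0)$.  These numbers are absolute constants.
The surface $M^{(a)}_{s,t}$ has $n_a3^{s-t}$ zeros, each of order $a3^t-1$.
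This order is odd if $a=2$ and even if $a=3$.  Put $r_0=6\max(n_2,n_3)$.

Let $k_1\ge\dots\ge k_n$ and $r\ge r_0$ be given.  At least $r/2$ of the
numbers $k_1,\dots,k_r$ have the same parity.  Call them {\em selected}, and
let $j\ge k_r$ be the least of them.  Put $a=2$ if $j$ is odd and $a=3$ if
$j$ is even, so that $a\le j+1$.  Let $t\ge0$ be the largest integer with
$a3^t\le j+1$.  Let $s$ be the largest integer with $n_a3^{s-t}\le r/2$.
Then $s>t$, because $r\ge6n_a$.  By maximality, $3^t>k_r/(3a)$ and
$3^{s-t}>r/(6n_a)$.  Hence the surface $M=M^{(a)}_{s,t}$ satisfies
$$
\alpha(M)^2=3^s\alpha_a^2>\frac{\alpha_a^2}{18an_a}\,rk_r.
$$
Put $L=\ell(M)/2$.  By Lemma \ref{generic}, $M$ has no periodic chain of
length at most $L$.

The surface $M$ has at most $r/2$ zeros.  Their common order is at most $j$
and has the same parity as $j$.  Match these zeros with distinct selected
terms of the list $k_1,\dots,k_n$.  Repeating operation (1) of Lemma
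\ref{surgery}, raise the order of each zero to the matched value.

Both the list $k_1,\dots,k_n$ and the list of orders of $M$ have even sum.
So the number of unmatched odd terms is even.  Create that many simple zeros
by operation (2), and raise them to the required orders by operation (1).
Create the unmatched even terms from nonsingular points by operation (1).
After finitely many applications of Lemma \ref{surgery} we obtain a surface
$M'\in\cH(k_1,\dots,k_n)$ of area at most $S(M)$ that has no periodic chain
of length at most $L$.

By Lemma \ref{open}, all surfaces in some neighborhood of $M'$ have
$\ell>L$.  We may also assume that their areas are less than $2S(M)$.  On
this neighborhood,
$$
\alpha^2>\frac{L^2}{2S(M)}=\frac{\alpha(M)^2}{8}>
\frac{\alpha_a^2}{144\,an_a}\,rk_r.
$$
It remains to let $c^2$ be the smaller of the two constants corresponding to
$a=2$ and $a=3$.
\end{proofof}

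\begin{proofof}{Theorem \ref{main1}}
If $2g-2\ge r_0$, apply Theorem \ref{main2} with $r=n=2g-2\ge g$ and
$k_r=1$.  For each of the finitely many other genera, take any surface in
the principal stratum and a number $L>0$ less than the lengths of all its
saddle connections and periodic geodesics.  By Lemma \ref{open}, $\alpha$ is
bounded below by a positive constant near this surface.  Decrease $c$
accordingly.
\end{proofof}

\section{Cyclic covers of the hexagonal torus}\label{torus}

\begin{proofof}{Theorem \ref{main3}}
Let $E$ be the quotient of $\bR^2$ by the hexagonal lattice, so that
$\alpha(E)^2=2/\sqrt3$.  Let $P_0=0,P_1,P_2,P_3$ be the fixed points of the
involution $x\mapsto-x$.  The quotient of $E$ by this involution is a
sphere.  Denote by $Q_i$ the image of $P_i$.  On the sphere punctured at
$Q_1,Q_2,Q_3$ there is an integral cohomology class taking the values
$1,1,-2$ on small positively oriented circles around these points.  Let $f$
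be its pullback to $E\setminus\{P_1,P_2,P_3\}$.  On small circles around
$P_1,P_2,P_3$ the class $f$ takes the values $2,2,-4$.

Let $\gamma$ be a periodic geodesic of $E$ that avoids $P_1,P_2,P_3$.  The
quotient of $E$ by the closed subgroup parallel to $\gamma$ is a circle.  So
there is a homomorphism $\theta:E\to\bR/\bZ$ whose fibers are the periodic
geodesics parallel to $\gamma$.  Each of the fibers $\theta^{-1}(0)$ and
$\theta^{-1}(1/2)$ contains exactly two of the points $P_i$.  Hence
$\gamma=\theta^{-1}(\tau)$ with $\tau\ne0,1/2$, and $\gamma$ is disjoint
from its image $\theta^{-1}(-\tau)$ under the involution.  Therefore
$\gamma$ projects homeomorphically onto a simple closed curve that separates
$Q_0$ and one other point $Q_i$ from the remaining two.  It follows that
$f(\gamma)\in\{\pm1,\pm2\}$.

Let $n$ be odd, and let $E_n$ be the cyclic branched cover of $E$ defined by
$f$ modulo $n$.  The numbers $2$ and $-4$ are prime to $n$.  So for $n\ge3$
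the surface $E_n$ is connected and totally ramified over $P_1,P_2,P_3$.  It
has three singular points and genus $(3n-1)/2$.  The numbers $\pm1$ and
$\pm2$ are also prime to $n$, so each $\gamma$ as above has connected
preimage.  Thus $\ell(E_n)=n\ell(E)$ and $S(E_n)=nS(E)$, which gives
$\alpha(E_n)^2=2n/\sqrt3$.  This proves (a).  The formulas for the genus and
for $\alpha$ also hold for $E_1=E$.

To prove (b), take the largest odd $n$ with $3n-2\le g$.  Then $3n\ge g-3$.
Let $M$ be a connected double cover of $E_n$ branched over $2(g-3n+2)$
nonsingular points.  By the Riemann--Hurwitz formula it has genus $g$.
Every periodic geodesic of $M$ covers one of $E_n$, and $S(M)=2S(E_n)$.
Hence
$$
\alpha(M)^2\ge\frac{\alpha(E_n)^2}{2}=\frac{n}{\sqrt3}\ge
\frac{g-3}{3\sqrt3},
$$
as required.
\end{proofof}

\end{document}
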